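\documentclass[12pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathfrak{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\di}{\partial}
\newcommand{\dibar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Pseudoconvex manifolds without holomorphic functions]{Strongly plurisubharmonic functions on pseudoconvex manifolds without holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

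\begin{abstract}
For every $n\ge 3$ we construct an increasing union of copies of $\C^n$ with a strongly plurisubharmonic function and no nonconstant holomorphic functions. For every $n\ge2$ we construct a simply connected $n$-dimensional manifold without nonconstant holomorphic functions on which the Levi form of a bounded function is a complete K\"ahler metric.
\end{abstract}

\maketitle

\section{The main results}\label{sec:main}

Grauert's solution of the Levi problem \cite{Grauert} produces holomorphic functions from a function with two properties: it is strongly plurisubharmonic, and it is an exhaustion. Forstneri\v c \cite{Forstneric} showed that the first property alone does not suffice. He found a domain in $\C\P^2$ with a strongly plurisubharmonic function on which all holomorphic functions are constant. Such a domain cannot be pseudoconvex, since pseudoconvex proper subdomains of $\C\P^n$ are Stein \cite{Takeuchi}. One may therefore hope to recover holomorphic functions from a weaker form of pseudoconvexity than the existence of an exhaustion. Suppose that $X$ has a strongly plurisubharmonic function, and that $X$ is an increasing union of Stein manifolds, or is complete K\"ahler. Must $X$ have a nonconstant holomorphic function?

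We show that it need not, even under much stronger hypotheses. A {\em long $\C^n$} is an increasing union of domains biholomorphic to $\C^n$. It is an Oka manifold diffeomorphic to $\R^{2n}$; see \cite[Sec.\ 1]{BF}. We write $dd^c=\I\di\dibar$.

\begin{theorem}\label{th:long}
For every $n\ge 3$ there is a long $\C^n$ which has a smooth strongly plurisubharmonic function and on which every holomorphic function is constant.
\end{theorem}

\begin{theorem}\label{th:complete}
For every $n\ge 2$ there are a simply connected complex manifold $X$ of dimension $n$ and a bounded smooth function $\rho\colon X\to\R$ such that
\begin{itemize}
\item[\rm (a)] $dd^c\rho$ is a complete K\"ahler metric,
\item[\rm (b)] $X$ is an increasing union of Stein domains, and
\item[\rm (c)] every holomorphic function on $X$ is constant.
\end{itemize}
\end{theorem}

We have not been able to settle the case $n=2$ of Theorem \ref{th:long}. In the original setting of domains, where pseudoconvexity is excluded, we show that the example can be dense and that the ambient manifold is immaterial.

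\begin{theorem}\label{th:domain}
Every compact connected complex manifold $Y$ of dimension $n\ge2$, in particular $\C\P^2$, contains a compact totally disconnected set $E$ such that the domain $Y\setminus E$ has a bounded smooth strongly plurisubharmonic function and no nonconstant holomorphic functions.
\end{theorem}

The closest earlier results concern the union problem. Forn\ae ss \cite{F76,F77} found the first non-Stein increasing unions of Stein manifolds, and Forn\ae ss and Stout \cite{FS} found a union of polydiscs without nonconstant holomorphic functions. Wold \cite{W10} constructed a non-Stein long $\C^2$. Boc Thaler and Forstneri\v c \cite{BF} constructed, for each $n\ge2$, a long $\C^n$ without nonconstant holomorphic functions. They do so by making the hull of a ball dense, which forces all plurisubharmonic functions to be constant as well. Holomorphic functions fail to separate points on Forn\ae ss's surfaces from \cite{F77} and \cite{F78}, as shown by Vigna Suria \cite{VS} and by Kusakabe and Ohsawa \cite[Theorem 1.5]{KO}, but these surfaces have nonconstant holomorphic functions. From Forn\ae ss's examples we borrow the idea of modifying a manifold along a convergent sequence of curves, with rapidly growing orders of contact.

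Theorem \ref{th:long} rests on two ingredients. Fix $n\ge3$ and put $N=n-1$. The first ingredient is due to Wold \cite[Theorem 1]{W08} for $N=2$; for larger $N$ one takes the product with the identity map.

\begin{theorem}\label{th:Wold}
There is an injective holomorphic map $\Phi=(\Phi_1,\ldots,\Phi_N)\colon\C^N\to\C^*\times\C^{N-1}$ whose image is Runge in $\C^*\times\C^{N-1}$ but not in $\C^N$.
\end{theorem}

We fix such a map $\Phi$. Write points of $\C^n$ as $Z=(s,\eta)\in\C^N\times\C$, and let $H=\{\eta=0\}$. Call a continuous plurisubharmonic function $\rho$ on an open set in $\C^n$ {\em admissible} if there is a continuous plurisubharmonic function $u\colon\C^N\to\R$ such that $\rho(s,0)=u(\Phi(s))$ wherever the left side is defined.

The second ingredient is an embedding $\C^n\to\C^n$ which constrains holomorphic functions on one hypersurface close to $H$, while admissible functions survive.

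\begin{proposition}\label{prop:step}
Let $\rho$ be admissible near a closed ball $L\subset\C^n$ centred at $0$, and let $\epsilon>0$. Let $\ell$ be a linear form on $\C^N$ and $v\in\ker\ell$. For $t>0$, $h\in\cO(\C^N)$ and $a,b\in\C^*$ put
\begin{equation}\label{eq:iota}
\psi(s)=s+te^{\ell(s)}v,\qquad \iota(s)=\bigl(\psi(s),\,e^{h(s)}(a+b\Phi_2(s))\bigr).
\end{equation}
Choose successively $t$ sufficiently small, $h$ arbitrary, $a$ sufficiently small, and $b$ sufficiently small. Then for every $\delta>0$ there is an injective holomorphic map $G\colon\C^n\to\C^n$ with the following properties.
\begin{itemize}
\item[\rm (i)] $G^{-1}(H)=H$, and $|G(Z)-Z|<\delta$ for $Z\in L\cap H$.
\item[\rm (ii)] For every $f\in\cO(\C^n)$ there is $P\in\cO(\C^N)$ with $f\circ G\circ\iota=P\circ\Phi$.
\item[\rm (iii)] Near any closed ball containing $G(L)$ there is an admissible function $\rho'$ with $|\rho'\circ G-\rho|<\epsilon$ on $L$.
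\end{itemize}
\end{proposition}

Proposition \ref{prop:step} is proved in Sect.\ \ref{sec:step}, and Theorems \ref{th:complete} and \ref{th:domain} in Sects.\ \ref{sec:complete} and \ref{sec:domain}. We use Richberg's theorem in the following form \cite[Theorem I.5.21]{Demailly}. If $u$ is continuous and $dd^cu\ge\gamma$ for a continuous positive definite $(1,1)$-form $\gamma$, then there is a smooth function $\wt u$ with $u\le \wt u\le u+1$ and $dd^c\wt u\ge\gamma/2$. By a partition of unity, it suffices to have such a form $\gamma$ locally.

\smallskip
\noindent{\it Proof of Theorem \ref{th:long}.}
Let $D_r\subset\C^N$ be the closed ball of radius $r$ centred at $0$.

{\em Step 1: a criterion for vanishing.}
Since $\Phi(\C^N)$ is not Runge in $\C^N$, the Oka--Weil theorem shows that some $\Phi(D_{r_0})$ is not polynomially convex. Its polynomial hull is connected, so it contains a point $\Phi(p)$ with $|p|>r_0$. Take $r_0<r<|p|$. The set $\Phi(D_r)$ contains all small translates of $\Phi(D_{r_0})$. Hence its hull contains $\Phi(U)$ for an open ball $U\ni p$ with $\ol U\cap D_r=\varnothing$.

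Fix $R$ with $D_r\cup U\subset D_R$. Let $\cV$ be the closure in $\cC(D_R)$ of the linear space $\{P\circ\Phi: P\in\cO(\C^N)\}$. Every $g\in\cV$ satisfies $\sup_U|g|\le\max_{D_r}|g|$. The linear forms $\ell$ with $\inf_U\Re\ell>\max_{D_r}\Re\ell$ make up a nonempty open set. Choose two linearly independent ones, $\ell'$ and $\ell''$. For $\ell\in\{\ell',\ell''\}$ and $g\in\cC(D_R)$ we then have
\begin{equation}\label{eq:test}
e^{j\ell}g\in\cV\ \text{ for infinitely many } j\in\N\quad\Longrightarrow\quad g=0\ \text{ on } U.
\end{equation}
Fix bases of $\ker\ell'$ and $\ker\ell''$; together they span $\C^N$. Consider all pairs $(j\ell,v)$ with $j\in\N$, $\ell\in\{\ell',\ell''\}$, and $v$ in the chosen basis of $\ker\ell$. Let $(\ell_k,v_k)_{k\ge1}$ be a sequence in which each of these pairs occurs infinitely often.

{\em Step 2: the construction.}
We construct injective holomorphic maps $G_k\colon X_k\to X_{k+1}$ between copies of $\C^n$, with $G_k^{-1}(H)=H$. At the same time we construct closed balls $L_k\subset X_k$ centred at $0$ and containing $D_{R+2}\times\{0\}$, admissible functions $\rho_k$ near $L_k$, and numbers $c_k\in(0,1]$ such that $\rho_k-c_k|Z|^2$ is plurisubharmonic near $L_k$. We begin with any such ball $L_1$ and with $\rho_1=\phi$, where
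\[
\phi(s,\eta)=|\Phi(s)|^2+|\eta|^2.
\]
This function is admissible and strongly plurisubharmonic.

Put $F_k=G_{k-1}\circ\cdots\circ G_1$, with $F_1=\mathrm{Id}$. We shall ensure that the image of $F_k$ contains $D_{R+1}\times\{0\}$. Near this set we then have
\[
F_k^{-1}(s,\eta)=\bigl(\sigma_k(s)+O(\eta),\ \eta\,\kappa_k(s)+O(\eta^2)\bigr),
\]
where $\sigma_k$ and $\kappa_k$ are holomorphic and $\kappa_k$ has no zeros.

At stage $k$ we apply Proposition \ref{prop:step} to $\rho_k$, $L_k$, $(\ell_k,v_k)$ and $\epsilon_k=2^{-k-4}\min(c_1,\ldots,c_k)$. Denote the maps \eqref{eq:iota} by $\psi_k$ and $\iota_k$. The parameters are chosen small enough for the proposition, and subject to the following further conditions.

First take $t_k<2^{-k}$, smaller than its predecessors, with $\psi_k(D_R)\subset D_{R+1}$. Since $\kappa_k\circ\psi_k$ has a holomorphic logarithm near $D_R$, there is an entire function $h_k$ with $|e^{h_k}\cdot(\kappa_k\circ\psi_k)-e^{\ell_k}|<1/k$ on $D_R$. Next take $a_k$, and then $b_k$, so small that $F_k^{-1}\circ\iota_k=(p_k,q_k)$ is defined on $D_R$ and satisfies there
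\begin{equation}\label{eq:pq}
|p_k-\sigma_k\circ\psi_k|+|q_k|<t_k/k,\qquad |q_k/a_k-e^{\ell_k}|<2/k.
\end{equation}
Finally take $\delta$ so small that, by (i), the image of $F_{k+1}$ contains $D_{R+1}\times\{0\}$ and
\begin{equation}\label{eq:sigma}
|\sigma_{k+1}-\sigma_k|<2^{-k}t_k\quad\text{on } D_{R+1}.
\end{equation}
This gives $G_k$. Let $L_{k+1}$ be so large that it contains $D_{R+2}\times\{0\}$, all points at distance at most $1$ from $G_k(L_k)$, and the images of the balls $\{|Z|\le k\}$ of $X_1,\ldots,X_k$. Adding a small positive multiple of $\phi$ to the function given by (iii), we obtain $\rho_{k+1}$ and $c_{k+1}$ with $|\rho_{k+1}\circ G_k-\rho_k|<\epsilon_k$ on $L_k$.

Let $X$ be the direct limit of the maps $G_k$. It is a long $\C^n$, exhausted by the sets $L_k$.

{\em Step 3: a strongly plurisubharmonic function.}
The functions $\rho_k$ converge locally uniformly to a continuous plurisubharmonic function $\rho$ on $X$, and $|\rho-\rho_k|<c_k/8$ on $L_k$. Given $Z_0\in X$, choose $k$ such that the ball $\{|Z-Z_0|\le1\}$ of $X_k$ lies in $L_k$. The function
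\[
\wt\rho=\rho_k-\tfrac12c_k|Z-Z_0|^2+\tfrac14c_k
\]
satisfies $dd^c\wt\rho\ge\frac12c_k\,dd^c|Z|^2$. It is larger than $\rho$ at the centre of the ball and smaller than $\rho$ on its boundary. Replacing $\rho$ by $\max(\rho,\wt\rho)$ on the ball, we get a continuous plurisubharmonic function on $X$ which equals $\wt\rho$ near $Z_0$. Countably many of these neighborhoods cover $X$. Add the corresponding functions with rapidly decreasing positive coefficients. Richberg's theorem, applied to the sum, gives a smooth strongly plurisubharmonic function on $X$.

{\em Step 4: holomorphic functions are constant.}
By \eqref{eq:sigma}, the maps $\sigma_k$ converge on $D_{R+1}$ to a map $\sigma$, holomorphic in the interior, with $|\sigma-\sigma_k|\le2^{1-k}t_k$. In particular $|\sigma-\mathrm{Id}|<1/2$. By the Cauchy estimates, $\sigma$ is biholomorphic near $0$.

Let $f$ be the restriction to $X_1$ of a holomorphic function on $X$. By (ii), we have $f(p_k,q_k)\in\cV$ for all $k$. Put $g(s)=f(\sigma(s),0)$. Along a subsequence on which $(\ell_k,v_k)$ is a fixed pair $(j\ell,v)$, the estimates \eqref{eq:pq} give, uniformly on $D_R$,
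\[
f(p_k,q_k)=g\circ\psi_k+o(t_k)=g+t_k\,e^{j\ell}\,\di_vg+o(t_k).
\]
As $\cV$ is a closed linear space, we get first $g\in\cV$ and then $e^{j\ell}\di_vg\in\cV$. By \eqref{eq:test}, $\di_vg=0$ on $U$. The vectors $v$ span $\C^N$, so $g$ is constant. Since $\sigma$ is open near $0$, the function $f$ is constant on $H$. We may assume that this constant is $0$.

If $f\not\equiv0$, write $f=\eta^d\wt f$, where $\wt f$ is entire and $\wt f|_H\not\equiv0$. Along a subsequence on which $\ell_k=j\ell'$, the estimates \eqref{eq:pq} give
\[
a_k^{-d}f(p_k,q_k)\longrightarrow e^{dj\ell'}\,\wt f(\sigma,0)\quad\text{uniformly on } D_R.
\]
The limit belongs to $\cV$ for every $j$. By \eqref{eq:test}, $\wt f(\sigma,0)$ vanishes on $U$, hence identically. Thus $\wt f|_H\equiv0$, a contradiction.
\qed

\begin{remark}
The function in Theorem \ref{th:long} cannot be bounded above, since $X$ contains $\C^n$. Other limits to improvement come from the $L^2$ estimates for $(n,1)$-forms \cite[Chap.\ VIII]{Demailly}. On an increasing union of Stein manifolds with a strongly plurisubharmonic weight, these estimates hold uniformly along the union. They yield holomorphic $n$-forms with any prescribed $1$-jet at a point. So our manifolds in Theorems \ref{th:long} and \ref{th:complete} necessarily have nonconstant meromorphic functions, and their anticanonical bundles have no nonzero sections. Applied to the anticanonical bundle, the same estimates show that the Ricci curvature of $dd^c\rho$ in Theorem \ref{th:complete} cannot be bounded below.
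\end{remark}

\section{Plurisubharmonic functions along non-Runge embeddings}\label{sec:step}

This section contains the proof of Proposition \ref{prop:step}. Besides Theorem \ref{th:Wold} we need the theorem of Anders\'en and Lempert \cite[Theorem 2.1]{AL}: a biholomorphic map from an open ball in $\C^N$, $N\ge2$, onto a Runge domain in $\C^N$ is a locally uniform limit of automorphisms of $\C^N$.

Let $M$ be either $\C^n$ or $\C^*\times\C^{n-1}$, with coordinates $(x,\lambda)$, where $x=(x_1,\ldots,x_N)$. By a {\em regular} function on $M$ we mean a polynomial in $x$ and $\lambda$ and, in the second case, in $1/x_1$. Let $K\subset M$ be compact and $\cO(M)$-convex, let $W$ be an open neighborhood of $K$, and let $Q\subset\C^n$ be bounded. Then there are finitely many regular functions $P_\nu$ with
\begin{equation}\label{eq:P}
\max_\nu|P_\nu|<1\ \text{ on } K,\qquad \max_\nu|P_\nu|\ge2\ \text{ on } (Q\cap M)\setminus W.
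\end{equation}
Indeed, regular functions are dense in $\cO(M)$. In the second case a small multiple of $1/x_1$ deals with the points near $\{x_1=0\}$. What remains is relatively compact in $M\setminus K$.

The following gluing lemma will be used twice, once for each choice of $M$.

\begin{lemma}\label{lem:glue}
Let $K\subset M$ be compact and $\cO(M)$-convex, and let $B\subset\C^N$ be an open ball with $K\subset B\times\C$. Let $\rho$ and $u$ be real-valued continuous plurisubharmonic functions, near $K$ and on $\C^N$ respectively, such that $|\rho(x,0)-u(x)|<\epsilon$ whenever $(x,0)\in K$. Then there is a continuous plurisubharmonic function $\rho'$ on $M\cap(B\times\C)$ such that
\[
|\rho'-\rho|<3\epsilon\ \text{ on } K,\qquad \rho'(x,0)=u(x)-2\epsilon.
\]
If $M=\C^*\times\C^{n-1}$, then for all large $m\in\N$ the function $(x,\zeta)\mapsto\rho'(x,x_1^m\zeta)$ extends to a continuous plurisubharmonic function on $B\times\C$.
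\end{lemma}

\begin{proof}
Choose an open neighborhood $W\Subset M$ of $K$ and $r\in(0,1)$ such that $\rho$ is defined near $\ol W$ and
\[
|\rho(x,\lambda)-u(x)|<\epsilon\quad\text{on } \ol W\cap\{|\lambda|\le r\}.
\]
Take $P_\nu$ as in \eqref{eq:P} for $Q=\ol W\cup(\ol B\times\{|\lambda|\le r\})$, and let $w=\max(-1,\max_\nu\log|P_\nu|)$. Put $\tau=\max(\rho,Aw)$ on $W$ and $\tau=Aw$ on $M\setminus W$. For large $A$, this function is continuous and plurisubharmonic on $M$, it equals $\rho$ on $K$, and
\[
\tau>u-\epsilon\quad\text{on } M\cap(\ol B\times\{|\lambda|\le r\}).
\]
Choose $\delta>0$ with $\delta|\log r|<\epsilon$ and $\delta\log|\lambda|<\epsilon$ on $K$. On $M\cap(B\times\C)$ define
\[
\rho'=\begin{cases}\max(\tau+\delta\log|\lambda|,\ u-2\epsilon), & |\lambda|\le r,\\ \tau+\delta\log|\lambda|, & |\lambda|\ge r.\end{cases}
\]
Near $\{|\lambda|=r\}$ the first entry of the maximum is the larger one, so $\rho'$ is continuous and plurisubharmonic. It equals $u-2\epsilon$ on $\{\lambda=0\}$. On $K$ we have $|\rho'-\rho|<\epsilon$ where $|\lambda|\ge r$, and $\rho-3\epsilon<\rho'\le\rho$ where $|\lambda|\le r$.

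For the last statement, let $d$ bound the pole orders of the $P_\nu$, and let $m>Ad/\delta$. Substitute $\lambda=x_1^m\zeta$. Near any point of $B\times\C$ with $x_1=0$ we have $|\lambda|<r$ and
\[
\tau+\delta\log|\lambda|\le(\delta m-Ad)\log|x_1|+O(1).
\]
Hence $\rho'(x,x_1^m\zeta)=u(x)-2\epsilon$ near such a point, which gives the extension.
\end{proof}

\noindent{\it Proof of Proposition \ref{prop:step}.}
It suffices to obtain (iii) with $15\epsilon$ in place of $\epsilon$. Write $\rho(s,0)=u(\Phi(s))$. Fix a closed ball $L^+$ centred at $0$, strictly larger than $L$, near which $\rho$ is defined.

{\em Choice of the parameters.}
Since $\ell(v)=0$, the map $\psi$ is an automorphism of $\C^N$, whose inverse is obtained by replacing $t$ with $-t$. Take $t$ so small that
\[
|u(\Phi(\psi^{-1}(s)))-u(\Phi(s))|<\epsilon\quad\text{for } (s,0)\in L^+.
\]
Given $h$, consider the automorphism $\alpha(s,\eta)=(\psi(s),e^{h(s)}\eta)$ of $\C^n$, and put $L^*=\alpha^{-1}(L^+)$. The inequality
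\begin{equation}\label{eq:close}
|\rho(\alpha(s,\eta))-u(\Phi(s))|<\epsilon
\end{equation}
holds on $L^*\cap H$, hence on $L^*\cap\{|\eta|\le r\}$ for some $r\in(0,1)$. Let $B\subset\C^N$ be an open ball containing $\Phi(s)$ for all $(s,\eta)\in L^*$. We require that
\begin{equation}\label{eq:ab}
0<|a|<r/2,\qquad b\ne0,\qquad |bx_2|<|a|/2\ \text{ for } x\in\ol B.
\end{equation}

{\em The embedding.}
Let $M=\C^*\times\C^{n-1}$, and define $\Psi\colon\C^n\to M$ by
\[
\Psi(\alpha(s,\eta))=(x,\lambda)=\bigl(\Phi(s),\ \eta-a-b\Phi_2(s)\bigr).
\]
Up to automorphisms of $\C^n$ and of $M$, this is $\Phi\times\mathrm{Id}$. So $\Psi$ is biholomorphic onto a Runge domain in $M$, and the sets $K=\Psi(L)$ and $K^+=\Psi(L^+)$ are $\cO(M)$-convex. By \eqref{eq:close} and \eqref{eq:ab}, Lemma \ref{lem:glue} applies to $K^+$, $B$, $\rho\circ\Psi^{-1}$ and $u$. Put $\mu(x,\lambda)=(x,\lambda/x_1^m)$. For all large $m$ we obtain a continuous plurisubharmonic function $\rho^\sharp$ on $B\times\C$ with
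\begin{equation}\label{eq:sharp}
|\rho^\sharp\circ\mu\circ\Psi-\rho|<3\epsilon\quad\text{on } L^+.
\end{equation}
Since $b\ne0$, the map
\[
T(x,\zeta)=(x_1,\ \zeta,\ x_3,\ldots,x_N,\ a+bx_2+x_1^m\zeta)
\]
is a polynomial automorphism of $\C^n$. We shall take
\[
G=(\theta^{-1}\times\mathrm{Id})\circ T\circ\mu\circ\Psi
\]
for a large $m$ and a suitable automorphism $\theta$ of $\C^N$. This map is injective. The last component of $G(\alpha(s,\eta))$ is $\eta$, so $G^{-1}(H)=H$. Moreover $\mu(\Psi(\iota(s)))=(\Phi(s),0)$, which proves (ii).

{\em Choice of $m$.}
We claim that for large $m$, and for any $\theta$, the polynomial hull of $G(L)$ satisfies
\begin{equation}\label{eq:hull}
\wh{G(L)}\cap H\subset G(L^+\cap H).
\end{equation}
Take $P_\nu$ as in \eqref{eq:P} for $K$, for the interior $W$ of $K^+$, and for $Q=\ol B\times\{|\lambda|\le1\}$. Choose $j$ with $2^{j-1}|a|>\max_K|\lambda|$. For large $m$, the substitution $\lambda=x_1^m\zeta$ turns all the functions $\lambda P_\nu^j$ into polynomials in $(x,\zeta)$.

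Let $(x,\zeta)$ be a point of the polynomial hull of $\mu(K)$ with $T(x,\zeta)\in H$. Then $x\in B$ by convexity, and $\lambda=x_1^m\zeta=-a-bx_2$. By \eqref{eq:ab} we have $|a|/2\le|\lambda|\le1$; in particular $x_1\ne0$. From $|\lambda P_\nu^j|\le\max_K|\lambda|$ we get $|P_\nu(x,\lambda)|<2$ for all $\nu$. Hence $(x,\lambda)\in K^+$. Together with $G^{-1}(H)=H$, this proves \eqref{eq:hull}. We now fix $m$.

{\em Choice of $\theta$.}
Write $T(\mu(\Psi(s,0)))=(\gamma(s),0)$. With $x=\Phi(\psi^{-1}(s))$ we have
\[
\gamma(s)=\bigl(x_1,\ -(a+bx_2)/x_1^m,\ x_3,\ldots,x_N\bigr).
\]
Choose an open ball $B_1\subset\C^N$, containing $\{s:(s,0)\in L^+\}$, on which $x\in B$. Consider the closed subalgebra of $\cO(B_1)$ generated by the components of $\gamma$ and the constants. It contains $x_1,x_3,\ldots,x_N$ and $a+bx_2=-x_1^m\gamma_2$, hence also $x_2$. By \eqref{eq:ab} it contains $1/(a+bx_2)$, and therefore
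\[
1/x_1=-x_1^{m-1}\gamma_2/(a+bx_2).
\]
Since $\Phi(\C^N)$ is Runge in $\C^*\times\C^{N-1}$, this subalgebra contains all entire functions of $s$, so it equals $\cO(B_1)$. Thus $\gamma(B_1)$ is a Runge domain. By the Anders\'en--Lempert theorem we can choose $\theta$ so that $s'=\theta^{-1}(\gamma(s))$ satisfies
\begin{equation}\label{eq:theta}
|s'-s|<\delta,\qquad |u(\Phi(s'))-u(\Phi(s))|<\epsilon\qquad\text{for } (s,0)\in L^+.
\end{equation}
As $G(s,0)=(s',0)$, this completes the proof of (i).

{\em Restoring admissibility.}
The function $\rho^\flat=\rho^\sharp\circ T^{-1}\circ(\theta\times\mathrm{Id})$ is continuous and plurisubharmonic near $\wh{G(L)}$. By \eqref{eq:sharp}, \eqref{eq:hull} and \eqref{eq:theta},
\[
|\rho^\flat(s',0)-u(\Phi(s'))|<4\epsilon\quad\text{whenever } (s',0)\in\wh{G(L)}.
\]
Apply Lemma \ref{lem:glue} with $M=\C^n$ to the set $\wh{G(L)}$, the functions $\rho^\flat$ and $u\circ\Phi$, and an arbitrarily large ball. The resulting function $\rho'$ equals $u\circ\Phi-8\epsilon$ on $H$, so it is admissible. It differs from $\rho^\flat$ by less than $12\epsilon$ on $G(L)$. By \eqref{eq:sharp}, $|\rho'\circ G-\rho|<15\epsilon$ on $L$.
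\qed

\section{Complete K\"ahler metrics with bounded potentials}\label{sec:complete}

Here we prove Theorem \ref{th:complete}. Its conclusions pass to products, so we may assume that $n\in\{2,3\}$. The charts below, and the potentials $g_i$, are modelled on those of Forn\ae ss \cite{F77,F78}.

Let $z_0,\ldots,z_n$ be homogeneous coordinates on $\C\P^n$, with indices taken modulo $n+1$. Put $\omega=dd^c\log\|z\|^2$ and $\T=\{z_0\cdots z_n\ne0\}$. Set
\[
a_0=\tfrac14,\quad a_j=\tfrac14+4^{-j}\ \ (j\ge1),\qquad m_j=2^{j+2},\quad \ell_{ij}=z_{i+1}-a_jz_{i+2}\ \ (j\ge0).
\]
Thus $a_j\to a_0$ and $\sum_{j\ge0}1/m_j=1/2$. For a given $i$ we use the affine coordinates
\[
x=z_i/z_{i+2},\qquad y=z_{i+1}/z_{i+2},\qquad t=z_{i+3}/z_{i+2}.
\]
When $n=2$, the variable $t$ is omitted throughout. For $j\ge1$ let
\[
U_{ij}=\{(x,w,t)\in\C^2\times\C^*: a_j+x^{m_j}w\ne0\},\qquad E_{ij}=U_{ij}\cap\{x=0\}.
\]
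The formula $y=a_j+x^{m_j}w$ defines a map $U_{ij}\to\C\P^n$ which takes $U_{ij}\setminus E_{ij}$ biholomorphically onto $\T$. Gluing all the $U_{ij}$ along $\T$, we get
\[
Y=\T\cup\bigcup_{i,j}E_{ij}
\]
and a holomorphic map $\pi\colon Y\to\C\P^n$. Points with the same image under $\pi$ lie in a common chart, so $Y$ is a Hausdorff manifold. It is the increasing union of the domains $Y_k=\T\cup\bigcup_i\bigcup_{j\le k}E_{ij}$. The set $\pi(Y)$ misses
\[
C=\bigcup_i\{z_i=\ell_{i0}=0\}.
\]

On $\T$ define
\begin{equation}\label{eq:gi}
g_i=\sum_{j\ge0}\frac1{m_j}\log|\ell_{ij}|^2-\log|z_i|^2+\frac12\log\|z\|^2,\qquad g=\max_ig_i.
\end{equation}
Define $g^{(k)}$ in the same way, summing only over $1\le j\le k$ and increasing the coefficient of $\log\|z\|^2$ so that the expression is still homogeneous of degree zero.

\begin{lemma}\label{lem:g}
The function $g$ extends continuously to $Y$, with $g\ge-\log2$ and $dd^cg\ge\frac12\pi^*\omega$. The set $\{g\le c\}\cap\pi^{-1}(Q)$ is compact for every $c\in\R$ and every compact $Q\subset\C\P^n\setminus C$. The function $g^{(k)}$ extends to a continuous plurisubharmonic exhaustion of $Y_k$.
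\end{lemma}

\begin{proof}
The series in \eqref{eq:gi} is plurisubharmonic on $\C^{n+1}$. It is continuous with values in $[-\infty,\infty)$: off $\{\ell_{i0}=0\}$ its tail converges locally uniformly, and on that hyperplane it equals $-\infty$. Near $E_{i'j}$ with $i'\ne i$ we have $z_i\ne0$. Near $E_{ij}$ we have $\ell_{ij}/z_{i+2}=x^{m_j}w$, so the pole cancels and
\begin{equation}\label{eq:local}
g_i=\frac1{m_j}\log|w|^2+h\circ\pi,\qquad h \text{ smooth},\quad dd^ch=\tfrac12\omega.
\end{equation}
Hence $g_i\colon Y\to[-\infty,\infty)$ is continuous, and $dd^cg_i\ge\frac12\pi^*\omega$. If $z_{i+1}$ is a coordinate of largest modulus, then $|\ell_{ij}|\ge|z_{i+1}|/2$ for all $j$, and so $g_i\ge-\log2$. This proves the first assertion.

For the second, since $\T$ is dense, it suffices to consider a sequence in $\T$ on which $g$ is bounded and which converges in $\C\P^n$ to a point $p\notin C\cup\T$. We must find a subsequence converging in $Y$.

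Suppose that two coordinates of $p$ vanish. As $n\le3$, there is an index $i$ such that $z_i$ and exactly one of $z_{i+1},z_{i+2}$ vanish at $p$. Indeed, take the last two places of a run of consecutive zeros if there is such a run; otherwise $n=3$ and $z_i=z_{i+2}=0$ for some $i$. The $|\ell_{ij}|$ are then bounded away from zero near $p$, uniformly in $j$. So $g_i\to+\infty$, a contradiction.

Thus exactly one coordinate $z_i$ vanishes at $p$. Boundedness of $g_i$ from above, together with $p\notin C$, forces $y(p)=a_j$ for some $j\ge1$. By \eqref{eq:local}, $w$ is bounded along the sequence, so a subsequence converges in $U_{ij}$.

The same arguments apply to $g^{(k)}$ on $Y_k$. There the sum is finite and no points $p$ need to be excluded.
\end{proof}

\noindent{\it Proof of Theorem \ref{th:complete}.}
The function $\sigma=g+\sum_i\exp(e^{g_i})$ is positive and continuous on $Y$. Every term of $\exp(e^{g_i})=\sum_\nu e^{\nu g_i}/\nu!$ is plurisubharmonic. The form $\pi^*\omega$ is positive definite on $\T$, and along $E_{ij}$ its kernel is spanned by $\di/\di w$. By \eqref{eq:local}, the function $e^{m_jg_i}=|w|^2e^{m_jh\circ\pi}$ is smooth near $E_{ij}$, and its Levi form is positive on this kernel. Hence $dd^c\sigma\ge\gamma$ for a continuous positive definite form $\gamma\ge\frac12\pi^*\omega$. Richberg's theorem gives a smooth strongly plurisubharmonic function $\tau$ on $Y$ with
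\begin{equation}\label{eq:tau}
\tau>0,\qquad \tau\ge g,\qquad dd^c\tau\ge\tfrac14\pi^*\omega.
\end{equation}

Let $K\subset\T$ be the compact set where all the ratios $|z_l/z_{l'}|$ are at most $5$. Fix $c>\max_K\tau$, and let $\Omega$ be the component of $\{\tau<c\}$ containing $K$. We take for $X$ the universal covering of $\Omega$.

{\em Proof of (a).}
We use a bounded variant of the familiar construction of complete metrics off an analytic set. The functions
\[
v_i=\log\frac{|z_i|^2+|\ell_{i0}|^2}{2\|z\|^2}
\]
are smooth and negative on $Y$, and $dd^cv_i\ge-\pi^*\omega$. On $(-\infty,0]$ let $\chi(r)=1/\log(2-r)$. This function is bounded, and
\[
0<\chi'<2,\qquad \chi''(r)\ge\bigl((2-r)\log(2-r)\bigr)^{-2}.
\]
On $[0,c)$ define $\kappa$ by $\kappa(0)=\kappa'(0)=0$ and
\[
\kappa''(r)=\Bigl((c-r)\log\frac{2c}{c-r}\Bigr)^{-2}.
\]
It is bounded because $\int_0^c(c-r)\kappa''(r)\,dr<\infty$. Both $\int_{-\infty}^0\sqrt{\chi''}$ and $\int_0^c\sqrt{\kappa''}$ diverge. By \eqref{eq:tau}, the bounded function $\rho=33\tau+\kappa(\tau)+\sum_i\chi(v_i)$ satisfies on $\Omega$
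\[
dd^c\rho\ \ge\ dd^c\tau+\kappa''(\tau)\,\I\di\tau\wedge\dibar\tau+\sum_i\chi''(v_i)\,\I\di v_i\wedge\dibar v_i.
\]
Along a curve of finite length in this metric, $\tau$ stays away from $c$ and all the $v_i$ stay bounded. By Lemma \ref{lem:g} and \eqref{eq:tau}, the curve remains in a compact subset of $\Omega$. So $dd^c\rho$ is complete on $\Omega$, and its pullback is complete on $X$.

{\em Proof of (b).}
The function $g^{(k)}+1/(c-\tau)$ is a continuous exhaustion of $\Omega\cap Y_k$, and its second term is strongly plurisubharmonic. By the theorems of Richberg and Grauert, $\Omega\cap Y_k$ is Stein. Its preimage in $X$ is Stein by \cite{Stein}, and is connected since its complement is a hypersurface. These preimages increase to $X$.

{\em Proof of (c).}
For $j\ge1$ and $|t|=1$, the disc $\{(x,0,t):|x|\le1\}\subset U_{ij}$ has its boundary $\{|x|=1,\ y=a_j\}$ in the interior of $K$. By the maximum principle, the disc lies in $\Omega$. As $i$ varies, the boundaries of these discs generate the abelian group $\pi_1(K)$. Hence the inclusion $K\to\Omega$ lifts to $X$, and the lift extends over each of the discs.

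Let $f\in\cO(X)$. On the lift of the interior of $K$ it has a Laurent expansion $\sum c_\alpha z^\alpha$, with $\alpha_0+\cdots+\alpha_n=0$. Fix $i$ and write this series as $\sum_\nu f_\nu(y,t)x^\nu$. Since $f$ is holomorphic on the discs, $f_\nu(a_j,t)=0$ for $\nu<0$, $j\ge1$ and $|t|=1$. The points $a_j$ converge to $a_0$, and $f_\nu(\cdot,t)$ is holomorphic on an annulus containing all of them and $a_0$. So $f_\nu\equiv0$ for $\nu<0$. Thus $c_\alpha=0$ as soon as some $\alpha_i$ is negative, and only the constant term remains.
\qed

\section{Strongly plurisubharmonic functions off totally disconnected sets}\label{sec:domain}

It remains to prove Theorem \ref{th:domain}. A compact set $\Sigma\subset\C^n$ has {\em property} (P) if for every $A>0$ there is a smooth function $0\le\lambda\le1$ near $\Sigma$ with $dd^c\lambda\ge A\,dd^c|z|^2$. Compact subsets of strongly pseudoconvex hypersurfaces have this property. By a result of Sibony \cite[Proposition 1.9]{Sibony}, it is preserved under finite unions. For related work, see Shcherbina's characterization \cite{Shcherbina} of the compact sets near which strongly plurisubharmonic functions exist.

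\noindent{\it Proof of Theorem \ref{th:domain}.}
Fix a Hermitian form $\omega$ on $Y$. Suppose that $\phi$ is smooth on $Y$ and strongly plurisubharmonic outside a compact subset $F$ of an open set $V$. Let $\epsilon>0$.

Choose finitely many smooth real functions $\chi_\alpha$, each with compact support in $V$ and in a chart, such that $\sum\chi_\alpha^2\ge1$ on an open neighborhood $V_0$ of $F$. Cover the union $S$ of their supports by finitely many coordinate balls of diameter less than $\epsilon$, and let $\Sigma$ be the union of their boundaries. Given $A$, property (P) yields smooth functions $\lambda_\alpha\colon Y\to[0,1]$ with $dd^c\lambda_\alpha\ge A\omega$ on $\Sigma\cap\operatorname{supp}\chi_\alpha$. Put
\[
\phi'=\phi+\delta\sum_\alpha\chi_\alpha^2e^{\lambda_\alpha}.
\]
The Cauchy--Schwarz inequality gives
\[
dd^c(\chi^2e^\lambda)\ge e^\lambda\bigl(\chi^2dd^c\lambda+dd^c(\chi^2)-4\I\di\chi\wedge\dibar\chi\bigr).
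\]
Hence on $\Sigma$ we have
\[
dd^c\phi'\ge dd^c\phi+\delta\Bigl(A\sum_\alpha\chi_\alpha^2-A_0\Bigr)\omega,
\]
where $A_0$ depends only on the $\chi_\alpha$. First choose $\delta>0$ with $e\delta\sum\chi_\alpha^2<\epsilon$ on $Y$ and $dd^c\phi>\delta A_0\omega$ on $Y\setminus V_0$. Then choose $A$ so large that $dd^c\phi'>0$ on all of $\Sigma$.

The set where $\phi'$ is not strongly plurisubharmonic is a compact subset of $S\setminus\Sigma$. It has an open neighborhood $V'\Subset V$ whose closure lies in the union of the balls and misses $\Sigma$. Every connected subset of $\ol{V'}$ lies in one ball, and so has diameter less than $\epsilon$. Moreover $|\phi'-\phi|<\epsilon$, and $\phi'=\phi$ outside $V$.

Starting with $\phi_1=0$ and $V_1=Y$, repeat this step with $\epsilon=2^{-k}$. We obtain functions $\phi_k$ and open sets $V_{k+1}\Subset V_k$. The set $E=\bigcap_k\ol V_k$ is compact and totally disconnected. The functions $\phi_k$ converge uniformly, and their limit equals $\phi_k$ outside $V_k$. So the limit is bounded, smooth and strongly plurisubharmonic on $Y\setminus E$.

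A compact totally disconnected set does not separate any domain in $Y$. Each point of $E$ has a connected neighborhood in a chart which meets $E$ in a compact set. By Hartogs' theorem, every holomorphic function on $Y\setminus E$ extends to $Y$, and is therefore constant.
\qed

\medskip\noindent
{\bf A final remark.} The proof of Theorem \ref{th:long} needs $n\ge3$ because Wold's map acts on a hyperplane, and an injective entire function of one variable is onto. In dimension two we obtain only the surface of Theorem \ref{th:complete}. Is there a long $\C^2$ with a strongly plurisubharmonic function and no nonconstant holomorphic functions?

\begin{thebibliography}{99}

\bibitem{AL} E.\ Anders\'en and L.\ Lempert, {\em On the group of holomorphic automorphisms of $\C^n$}, Invent.\ Math.\ {\bf 110} (1992), 371--388.

\bibitem{BF} L.\ Boc Thaler and F.\ Forstneri\v c, {\em A long $\C^2$ without holomorphic functions}, Anal.\ PDE {\bf 9} (2016), 2031--2050.

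\bibitem{Demailly} J.-P.\ Demailly, {\em Complex Analytic and Differential Geometry}, online book, Universit\'e de Grenoble, 2012.

\bibitem{F76} J.\ E.\ Forn\ae ss, {\em An increasing sequence of Stein manifolds whose limit is not Stein}, Math.\ Ann.\ {\bf 223} (1976), 275--277.

\bibitem{F77} J.\ E.\ Forn\ae ss, {\em 2 dimensional counterexamples to generalizations of the Levi problem}, Math.\ Ann.\ {\bf 230} (1977), 169--173.

\bibitem{F78} J.\ E.\ Forn\ae ss, {\em A counterexample for the Levi problem for branched Riemann domains over $\C^n$}, Math.\ Ann.\ {\bf 234} (1978), 275--277.

\bibitem{FS} J.\ E.\ Forn\ae ss and E.\ L.\ Stout, {\em Polydiscs in complex manifolds}, Math.\ Ann.\ {\bf 227} (1977), 145--153.

\bibitem{Forstneric} F.\ Forstneri\v c, {\em A complex surface admitting a strongly plurisubharmonic function but no holomorphic functions}, J.\ Geom.\ Anal.\ {\bf 25} (2015), 329--335.

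\bibitem{Grauert} H.\ Grauert, {\em On Levi's problem and the imbedding of real-analytic manifolds}, Ann.\ of Math.\ (2) {\bf 68} (1958), 460--472.

\bibitem{KO} Y.\ Kusakabe and T.\ Ohsawa, {\em Holomorphic interpolation and the Levi problem}, arXiv:2611.10807 (2026).

\bibitem{Shcherbina} N.\ Shcherbina, {\em On compacts possessing strictly plurisubharmonic functions}, arXiv:2004.14469 (2020).

\bibitem{Sibony} N.\ Sibony, {\em Une classe de domaines pseudoconvexes}, Duke Math.\ J.\ {\bf 55} (1987), 299--319.

\bibitem{Stein} K.\ Stein, {\em \"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume}, Arch.\ Math.\ {\bf 7} (1956), 354--361.

\bibitem{Takeuchi} A.\ Takeuchi, {\em Domaines pseudoconvexes infinis et la m\'etrique riemannienne dans un espace projectif}, J.\ Math.\ Soc.\ Japan {\bf 16} (1964), 159--181.

\bibitem{VS} G.\ Vigna Suria, {\em Holomorphic separation and the union problem}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 92} (1984), 538--540.

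\bibitem{W08} E.\ F.\ Wold, {\em A Fatou--Bieberbach domain in $\C^2$ which is not Runge}, Math.\ Ann.\ {\bf 340} (2008), 775--780.

\bibitem{W10} E.\ F.\ Wold, {\em A long $\C^2$ which is not Stein}, Ark.\ Mat.\ {\bf 48} (2010), 207--210.

\end{thebibliography}

\end{document}
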